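\documentclass[11pt]{amsart}

\usepackage[centering,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\renewcommand\emptyset{\varnothing}
\renewcommand\phi{\varphi}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Ftwo{\mathbb{F}_2}
\newcommand\K{\mathcal{K}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\relint}{relint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Alexander-type duality for valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito and Sanyal (2013) extended Stanley's theorem on reciprocal domains
to translation-invariant valuations and to weakly Cohen-Macaulay subcomplexes
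in the boundary of a homology manifold. We derive their theorem from two
identities of indicator functions. One is proved by expanding a product, the
other by counting cycles modulo~$2$. Neither Alexander duality nor McMullen's
reciprocity theorem is used, and the latter comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Take a $d$-dimensional lattice polytope $P \subset \R^d$, divide its facets
into two classes, and write $B$ and $D$ for the unions of the two classes.
For $n \ge 1$, the number of lattice points in $n(P \setminus B)$ is a
polynomial $E_{P \setminus B}(n)$, and one may ask for which divisions
\begin{equation}\label{eqn:rd}
    (-1)^d E_{P \setminus B}(-n) \ = \ E_{P \setminus D}(n).
\end{equation}
The case $B = \emptyset$ is Ehrhart-Macdonald reciprocity~\cite{Mac}.
Stanley~\cite{Sta} proved~\eqref{eqn:rd} when $B$ is the part of $\partial P$
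that can be seen from a point. Using canonical modules, Miller and
Reiner~\cite{MR} proved it whenever $B$ is Cohen-Macaulay.

Adiprasito and Sanyal~\cite{AS} went further in three directions. The polytope
may be replaced by a homology manifold $\K$, the complex $B$ need only be
weakly Cohen-Macaulay, and lattice point counting may be replaced by any
translation-invariant valuation (Theorem~\ref{thm:main} below). Their proof
applies reciprocity to each open cell and adds up the results. It rests on
three substantial facts: McMullen's polynomiality and reciprocity
theorem~\cite{McM77}; the fact that $\partial\K$ is a homology manifold
without boundary; and Alexander duality (or a collapsing argument) in the
links of $\partial\K$, which shows that $B$ is a homology manifold too.

We keep the summation over cells, which goes back to Macdonald, and dispense
with all three facts. On the geometric side, the open positive dilates and the
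closed negative dilates of a simplex are described by a single formula, from
which polynomiality and reciprocity can be read off together
(Lemma~\ref{lem:simplex}). On the topological side, we do not study $\K$,
$\partial\K$ and $B$ one at a time. The coefficient that has to be computed is
the dimension of a space of cycles of the \emph{pair} $(\K,B)$, and modulo $2$
there is only one candidate for a non-zero cycle (Lemma~\ref{lem:cycle}).
Apart from textbook facts on homology and polytopes, we use only that a
valuation extends additively to indicator functions. This is already needed
to regard it as a function of sets such as $|\K| \setminus |B|$.

Both lemmas have predecessors. The recurrence behind Lemma~\ref{lem:simplex}
is due to Sam~\cite{Sam}, who proved it for lattice points by
inclusion-exclusion, treating three ranges of the dilation factor separately.
Our formula is an indicator function version of the identity
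$\frac{1}{1-z} = \frac{-z^{-1}}{1-z^{-1}}$ that underlies reciprocity for
simplicial cones~\cite{Sta}. For valuations, Jochemko and Sanyal~\cite{JS}
proved McMullen's theorem by means of half-open decompositions and
hypersimplices. The statement of Lemma~\ref{lem:cycle} amounts to the
evaluation of the coefficients $W_\sigma$ in~\cite{AS}, and is a numerical
counterpart of the computation of a canonical module in~\cite{MR}. Our proof
of it combines two classical tools, the fundamental cycle modulo $2$ and the
argument that Cohen-Macaulay complexes are strongly connected
(cf.~\cite[Sect.~11]{Bjo}).

Section~\ref{sec:basics} fixes the terminology. Section~\ref{sec:main}
contains the theorem, the two lemmas, and their proofs.

\section{Valuations, polynomials, and local homology}
\label{sec:basics}

Let $\Lambda \subset \R^m$ be a lattice or a vector space over a subfield of
$\R$, by which we mean the span of a basis of $\R^m$ over $\Z$ or over that
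subfield. A \emph{$\Lambda$-polytope} is a polytope with vertices in
$\Lambda$. Polytopes and faces are always non-empty. A
\emph{$\Lambda$-valuation} assigns to every $\Lambda$-polytope $P$ an element
$\phi(P)$ of an abelian group $A$, is invariant under translations by
$\Lambda$, and satisfies
$\phi(P \cup Q) + \phi(P \cap Q) = \phi(P) + \phi(Q)$ whenever all four sets
are $\Lambda$-polytopes. We write $[X]$ for the indicator function of a set
$X$. The following standard fact is due to Volland~\cite{Vol} and
Groemer~\cite{Gro} for vector spaces and to McMullen~\cite{McM09} for lattices.

\begin{thm}\label{thm:ext}
    For every $\Lambda$-valuation $\phi$, the assignment
    $[P] \mapsto \phi(P)$ extends to a homomorphism on the additive group
    generated by the indicator functions of $\Lambda$-polytopes.
\end{thm}

We denote the extension by $\phi$ as well and put $\phi(X) := \phi([X])$. It
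is invariant under translations by $\Lambda$, as this holds on generators.
Since $[\relint P] = \sum_F (-1)^{\dim P - \dim F}[F]$, with $F$ running over
the faces of $P$, it is defined on disjoint unions of relatively open
$\Lambda$-polytopes, and there it agrees with the extension used in~\cite{AS}.

A function $p : \Z \to A$ is a \emph{polynomial} of degree at most $k$ if
$p(n) = \sum_{j=0}^k \binom{n}{j} a_j$ with $a_j \in A$ or, equivalently, if
\begin{equation}\label{eqn:poly}
    \sum_{j=0}^{k+1} (-1)^j \binom{k+1}{j}\, p(n-j) \ = \ 0
    \qquad \text{for all } n \in \Z.
\end{equation}
By~\eqref{eqn:poly}, a polynomial is determined by its values at $n \ge 1$,
and $n \mapsto p(-n)$ is again a polynomial. If $\phi(nX)$ agrees with a
polynomial for $n \ge 1$, we call this polynomial $\phi_X$.

A \emph{$\Lambda$-complex} is a finite polyhedral complex $\K$ of
$\Lambda$-polytopes, and $|\K|$ is the union of its faces. Suppose that $\K$
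is pure of dimension $d$. Its faces of dimensions $d$ and $d-1$ are called
\emph{facets} and \emph{ridges}. The complex is \emph{weakly Cohen-Macaulay}
if
\[
    H_i(|\K|, |\K| \setminus \{x\}; \Z) \ = \ 0
    \qquad \text{for all } x \in |\K| \text{ and } i < d.
\]
It is a \emph{homology manifold} (with possibly empty boundary) if, in
addition, the group in degree $d$ is always $0$ or $\Z$. Neither property is
affected by subdivision.

These conditions can be read off from links. The \emph{link}
$\lk_\K(\sigma)$ of a face $\sigma$ is the regular cell complex whose cells
are the face figures $F/\sigma$ of the faces $F \supsetneq \sigma$, and for
$x \in \relint\sigma$ we have (cf.~\cite{Mun})
\[
    H_i(|\K|, |\K| \setminus \{x\}) \ \cong \
    \widetilde H_{i - \dim\sigma - 1}(\lk_\K(\sigma)).
\]
Let $C(\K,\sigma)$ be the augmented chain complex of the link over $\Ftwo$,
shifted by $\dim\sigma + 1$. It has one basis element of degree $\dim F$ for
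each face $F \supseteq \sigma$, and the boundary of $F$ is the sum of its
codimension one faces that contain $\sigma$. For $\sigma \notin \K$ we put
$C(\K,\sigma) = 0$. If $\K$ is weakly Cohen-Macaulay, then all its links of
positive dimension are connected and, by universal coefficients,
$C(\K,\sigma)$ has no homology in degrees below $d$.

In a homology manifold, the link of a ridge consists of one or two points, so
every ridge lies in one or two facets. The ridges that lie in only one facet
generate the \emph{boundary} $\partial\K$. Equivalently, $|\partial\K|$ is the
set of points with trivial local homology; this is also the case
$B = \emptyset$ of Lemma~\ref{lem:cycle}.

\section{Proof of the duality}
\label{sec:main}

\begin{thm}[{\cite[Thm.~3.1]{AS}}]\label{thm:main}
    Let the $\Lambda$-complex $\K$ be a $d$-dimensional homology manifold, and
    let $B \subseteq \partial\K$ be empty or a weakly Cohen-Macaulay
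    subcomplex of dimension $d-1$. Let $D$ be the subcomplex generated by the
    ridges of $\K$ that lie in $\partial\K$ but not in $B$, so that $|D|$ is
    the closure of $|\partial\K| \setminus |B|$. Then for every
    $\Lambda$-valuation $\phi$ the two polynomials below exist, and
    \[
        (-1)^d \phi_{|\K| \setminus |B|}(-n) \ = \
        \phi_{-(|\K| \setminus |D|)}(n) \qquad \text{for all } n \in \Z.
    \]
    At $n = 0$, both sides equal
    $(-1)^d \bigl(\chi(\K) - \chi(B)\bigr)\,\phi(\{0\})$.
\end{thm}

In~\cite{AS} the value at $0$ is printed without the factor $(-1)^d$. The
factor is necessary: counting lattice points for $|\K| = [0,1]$ and
$|B| = \{0,1\}$ gives $n+1$ on both sides, whereas $\chi(\K) - \chi(B) = -1$.

The first lemma deals with a single open simplex.

\begin{lem}\label{lem:simplex}
    Let $F$ be a $k$-dimensional $\Lambda$-simplex and $\phi$ a
    $\Lambda$-valuation. Then
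    \[
        p_F(n) \ := \
        \begin{cases}
            \phi(\relint nF) & \text{for } n \ge 1,\\
            (-1)^k \phi(nF) & \text{for } n \le 0
        \end{cases}
    \]
    is a polynomial of degree at most $k$.
\end{lem}

\begin{proof}
    Put $f_n = [\relint nF]$ for $n \ge 1$ and $f_n = (-1)^k[nF]$ for
    $n \le 0$. Let $v_0,\dots,v_k$ be the vertices of $F$ and
    $v_I = \sum_{i \in I} v_i$. We claim that for all $x \in \R^m$ and
    $n \in \Z$
    \begin{equation}\label{eqn:simplex}
        \sum_{I \subseteq \{0,\dots,k\}} (-1)^{|I|} f_{n-|I|}(x - v_I)
        \ = \ 0.
    \end{equation}
    Applying $\phi$ to this identity gives~\eqref{eqn:poly} for $p_F$.

    All terms of~\eqref{eqn:simplex} vanish unless
    $(x,n) = \sum_i \lambda_i (v_i,1)$ for some, necessarily unique,
    $\lambda_i \in \R$. In that case, with $\theta$ the indicator function of
    $(0,\infty)$,
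    \[
        f_n(x) \ = \ \prod_{i=0}^k \theta(\lambda_i) \ - \
        \prod_{i=0}^k \bigl(\theta(\lambda_i) - 1\bigr),
    \]
    because the first product detects whether all $\lambda_i > 0$ and the
    second whether all $\lambda_i \le 0$. Passing to $(x - v_I, n - |I|)$
    lowers $\lambda_i$ by one for each $i \in I$. The alternating sum over $I$
    therefore turns each of the two products into
    $\prod_i \bigl(\theta(\lambda_i) - \theta(\lambda_i - 1)\bigr)$, and they
    cancel.
\end{proof}

The second lemma holds all the topology.

\begin{lem}\label{lem:cycle}
    For $\K$, $B$ and $D$ as in Theorem~\ref{thm:main},
    \[
        \sum_{F \in \K \setminus B} (-1)^{d - \dim F}\,[F] \ = \
        \bigl[\,|\K| \setminus |D|\,\bigr].
    \]
\end{lem}

\begin{proof}
    Both sides vanish outside $|\K|$, so consider a point in the relative
    interior of a face $\sigma \in \K$. The faces $F \in \K \setminus B$ that
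    contain it form a basis of $C := C(\K,\sigma)/C(B,\sigma)$. For $i < d$,
    the outer terms of the exact sequence
    \[
        H_i(C(\K,\sigma)) \ \longrightarrow \ H_i(C) \ \longrightarrow \
        H_{i-1}(C(B,\sigma))
    \]
    vanish, since $\K$ and $B$ are weakly Cohen-Macaulay. By the
    Euler-Poincar\'e formula, the left-hand side at our point is thus the
    dimension of the space of $d$-cycles of $C$. We have to show that it is
    $1$ for $\sigma \notin D$ and $0$ for $\sigma \in D$.

    A $d$-chain of $C$ is a set $S$ of facets containing $\sigma$. It is a
    cycle if and only if every ridge $R \supseteq \sigma$ outside $B$ lies in
    an even number of members of $S$. This means:
    \begin{enumerate}
        \item[(a)] if a ridge $R \supseteq \sigma$ lies in two facets, then
            both or neither belong to $S$;
        \item[(b)] if a ridge $R \supseteq \sigma$ lies in $D$, then its
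            unique facet does not belong to $S$.
    \end{enumerate}
    By (a), a non-zero cycle $S$ consists of \emph{all} facets containing
    $\sigma$. For otherwise, choose a maximal face $\tau \supseteq \sigma$
    that lies both in a facet in $S$ and in a facet not in $S$. By maximality,
    these two kinds of facets split $\lk_\K(\tau)$ into two disjoint non-empty
    subcomplexes. But $\tau$ is not a facet, and by (a) it is not a ridge, so
    its link has positive dimension and is connected, a contradiction.

    Finally, the set of all facets containing $\sigma$ satisfies (a), and it
    satisfies (b) exactly when no ridge in $D$ contains $\sigma$, that is,
    when $\sigma \notin D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Triangulate $\K$ without new vertices, for instance by pulling the
    vertices in a fixed order. This changes neither the hypotheses nor the
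    sets $|\K|$, $|B|$, $|D|$, so we may assume that $\K$ is simplicial. The
    set $|\K| \setminus |B|$ is the disjoint union of the open simplices
    $\relint F$ with $F \in \K \setminus B$. Hence Lemma~\ref{lem:simplex}
    shows that $\phi_{|\K| \setminus |B|} = \sum_{F \in \K \setminus B} p_F$
    exists, and that for $n \ge 0$
    \begin{equation}\label{eqn:sum}
        (-1)^d \phi_{|\K| \setminus |B|}(-n) \ = \
        \sum_{F \in \K \setminus B} (-1)^{d - \dim F} \phi(-nF).
    \end{equation}
    For $n \ge 1$, the right-hand side is
    $\phi\bigl(-n(|\K| \setminus |D|)\bigr)$ by Lemma~\ref{lem:cycle}, dilated
    by $-n$. So the left-hand side is the polynomial
    $\phi_{-(|\K| \setminus |D|)}$. For $n = 0$, the right-hand side is
    $(-1)^d(\chi(\K) - \chi(B))\,\phi(\{0\})$.
\end{proof}

Taking for $\K$ the complex of all faces of a polytope and $B = \emptyset$, we
recover the result on which the proof in~\cite{AS} is built.

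\begin{cor}[McMullen~\cite{McM77}]\label{cor:mcm}
    For a $\Lambda$-polytope $P$ and a $\Lambda$-valuation $\phi$, the values
    $\phi(nP)$, $n \ge 0$, are given by a polynomial $\phi_P$ of degree at
    most $\dim P$, and $(-1)^{\dim P}\phi_P(-n) = \phi(\relint(-nP))$ for
    $n \ge 1$.
\end{cor}

\begin{rem}
    A reader who grants McMullen's theorem, as is done in~\cite{AS}, needs
    only Lemma~\ref{lem:cycle}, which was proved for arbitrary polyhedral
    complexes. Indeed, that theorem yields~\eqref{eqn:sum} without
    triangulating. Now substitute
    $\phi(-nF) = \sum_{\sigma \subseteq F} \phi(\relint(-n\sigma))$. By
    Lemma~\ref{lem:cycle}, the coefficient of $\phi(\relint(-n\sigma))$ is $1$
    for $\sigma \notin D$ and $0$ otherwise. This variant applies to every
    $\Lambda$ for which McMullen's theorem holds.
\end{rem}

We close with an illustration of each lemma.

\begin{example}
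    For a triangle $F$ and $n = 2$, identity~\eqref{eqn:simplex} describes the
    subdivision of $2F$ into four triangles. The interior of $2F$ consists of
    the three open corner triangles $v_i + \relint F$ and the closed middle
    triangle $v_0 + v_1 + v_2 - F$ with its three vertices removed. The middle
    triangle is the source of the reflection in Theorem~\ref{thm:main}.

    Next, let $|\K|$ be a pyramid over a square with apex $\sigma$. If $B$
    consists of two adjacent triangles, then $C$ is spanned by the pyramid,
    two triangles and one edge, and $1 - 2 + 1 = 0$, in accordance with
    $\sigma \in D$. If the two triangles are opposite, then $B$ is not weakly
    Cohen-Macaulay and $C$ contains no edge. There is still no non-zero
    $3$-cycle, but $H_2(C) \neq 0$ and the alternating sum is
    $-1$.\hfill$\diamond$
\end{example}

\end{document}
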